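\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Canonical models of foliated surfaces]
{Canonical models of foliated surfaces need not be schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E30, 14J17, 32S65, 37F75}

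\begin{abstract}
McQuillan constructed the canonical model of a foliated surface of general
type as an algebraic space. It has been an open problem whether this space
is always projective. We show that it need not even be a scheme. There are
explicit foliations of degree two on the plane whose canonical models carry
no nontrivial line bundle. Moreover, a smooth projective surface carries a
foliation of general type with nonprojective canonical model if and only if
one of its smooth birational models contains a cycle of rational curves.
There are also canonical models that are nonprojective schemes.
\end{abstract}

\maketitle

%===========================================================
\section*{Introduction}

The section ring $R(D)$ of a big divisor on a surface may fail to be finitely
generated, and then $\Proj R(D)$ may fail to be compact. Schr\"oer
\cite{Sch} showed that adding finitely many points turns it into a proper
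algebraic space $\overline{P}(D)$. He asked whether this space can fail to be a
scheme when $D$ is the canonical class of a normal surface.

This paper treats the same problem for the canonical class $K_\F$ of a
foliation. Here finite generation fails already on smooth surfaces, and the
problem concerns the basic object of the birational classification.
McQuillan \cite{McQ} proved that each foliated surface of general type has a
unique \emph{canonical model}. It is the algebraic space $\overline{P}(K_\F)$,
and the added points are cusp singularities, at which $K_\F$ is never
$\QQ$-Cartier. So in the presence of cusps, $K_\F$ does not polarize the
canonical model. Does some other divisor?

Without cusps the canonical model is projective (\cite{HL}, Section 1.1).
It is also projective for the classical surfaces with cusps, the Baily--Borel
compactifications of Hilbert modular surfaces and their finite coverings.
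Spicer and Svaldi (\cite{SS}, Section 1.1) record that projectivity is not
known in general, and obtain projective models by passing to
$K_\F+\epsilon K_X$. Nonprojective log canonical surfaces do exist, see
Fujino, Moriyama and Sato \cite{FMS}, and in dimension three Cascini,
Mascharak and Spicer \cite{CMS} found foliations for which the null locus of
$K_\F$ cannot be contracted at all. To my knowledge, the question for foliated
surfaces has remained open.

We shall see that the answer is no. The simplest counterexample is the
foliation on $\PP^2$ defined by the Lotka--Volterra vector field
$$
x(z-\lambda y)\,\partial_x+y(x-\lambda z)\,\partial_y+z(y-\lambda x)\,\partial_z,
\qquad \lambda=\frac{3+\sqrt5}{2}.
$$
It is of general type, its canonical model has trivial Picard group, and
every morphism from this model to a scheme is constant. There is such a
foliation of degree two for each triple of positive integers with
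$1/k_1+1/k_2+1/k_3<1$ (Theorem \ref{LV}). Foliations of smaller degree are
never of general type.

We also determine exactly which surfaces are affected. A cusp requires a cycle
of rational curves on some birational model. This necessary condition turns
out to be sufficient: every such surface carries a foliation of general type
whose canonical model is not a scheme (Theorem \ref{classification}). Finally,
a canonical model may be a scheme without being projective
(Theorem \ref{nonprojective scheme}).

The obstruction we use, a line bundle of infinite order on the exceptional
curve, is classical \cite{Gra}, and varying it by moving points on a cycle is
familiar from anticanonical pairs \cite{Loo}, \cite{GHK}. The difficulty lies
in producing the foliation. Its canonical class must have one of two
prescribed restrictions to each cycle, and on a nonprojective surface one
cannot gain positivity by adding an ample divisor.

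There are five sections. The first recalls canonical models, and the second
describes logarithmic vector fields along a cycle. Section 3 contains the
examples of degree two. In Section 4 we prove an existence theorem for
foliations with prescribed cusps. The last section decides, for suitable
choices, whether the resulting canonical models are schemes and whether they
are projective.

%===========================================================
\section{Canonical models}

We work over $\CC$, and mostly write line bundles additively. A
\emph{foliation} $\F$ on a smooth projective surface $Y$ is given by a line
bundle $K_\F$ and a section $v\in H^0(\Theta_Y\otimes K_\F)$ with finitely
many zeros. A zero is \emph{reduced} if the linear part of $v$ has eigenvalues
$\alpha\neq0$ and $\beta$ with $\beta/\alpha\notin\QQ_{>0}$. By Seidenberg's
Theorem, all zeros become reduced after finitely many blowing ups
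(\cite{Bru}, Chapter 1).

Suppose that all zeros are reduced. One calls
$R(K_\F)=\bigoplus_{n\geq0}H^0(nK_\F)$ the \emph{canonical ring}, and says that
$\F$ is of \emph{general type} if $K_\F$ is big. In this case, let
$$
K_\F=P+N
$$
be the Zariski decomposition. The number $P^2>0$ is the \emph{volume} of $\F$.
The irreducible curves with $P\cdot C=0$ form a negative definite curve. By
\cite{Art}, Corollary 6.12, they have a contraction $f:Y\to X$ onto a proper
normal algebraic space. This is the \emph{canonical model}.

The usual definition asks instead that the induced foliation on $X$ has
canonical singularities and numerically ample canonical class $K$
(\cite{HL}, Section 1.2). These conditions say that $K_\F-f^*K$ is effective
and exceptional, and that $f^*K$ is nef and vanishes precisely on the
exceptional curves. Hence $f^*K=P$, and the two definitions agree. We need
the following result of McQuillan (\cite{McQ}, III.3.2; see also \cite{HL},
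Sections 1.2 and 2).

\begin{theorem}
\label{McQuillan}
The canonical model depends only on the birational class of $(Y,\F)$. Each of
its singularities is a quotient singularity or a cusp.
\end{theorem}

Here a \emph{cusp} is the contraction of a negative definite cycle of rational
curves, as defined in the next section.

Two general facts about a proper normal 2-dimensional algebraic space $X$ will
be used. First, a line bundle with positive selfintersection and positive
degree on all curves is ample, so its existence makes $X$ a projective scheme.
This is the Nakai--Moishezon criterion (\cite{Kol}, Theorem 3.11).
The second fact is this:

\begin{lemma}
\label{affine}
The complement of a nonempty affine open subset $U\subset X$ is purely
1-dimensional and meets every curve on $X$.
\end{lemma}

\proof
Since $X$ is separated, the inclusion $U\to X$ is an affine morphism. Functions
on a normal surface extend across isolated points, so $X-U$ has no isolated
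points. The affine scheme $U$ contains no proper curve.
\qed

%===========================================================
\section{Cycles of rational curves}

A \emph{cycle} on a smooth surface $Y$ is a normal crossing curve
$Z=D_1+\ldots+D_n$ with $n\geq3$ smooth rational components, indexed modulo
$n$, such that $D_i$ meets each of $D_{i\pm1}$ in one point and meets no other
component. Nodal rational curves and cycles of length two take this form after
blowing up nodes.

The line bundles of degree zero on all components form the group
$\Pic^0(Z)=\CC^*$. Choose a coordinate $t$ on $D_i$ that equals $0$ on
$D_{i-1}$ and $\infty$ on $D_{i+1}$. For $p,q\in D_i$ different from the
nodes, $\O_Z(p-q)$ corresponds to $t(p)/t(q)$. An element of $\Pic^0(Z)$ with a
nonzero section is trivial. Since $\omega_Z\simeq\O_Z$, a line bundle of
positive degree on all components has $H^1=0$.

Consider the recursion
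\begin{equation}
\label{recursion}
u_{i-1}+(D_i^2)\,u_i+u_{i+1}=0,\qquad i\in\ZZ.
\end{equation}
Its \emph{monodromy} is the matrix $T\in\operatorname{SL}_2(\ZZ)$ sending
$(u_1,u_0)$ to $(u_{n+1},u_n)$. It depends only on the numbers $D_i^2$.
The following description of logarithmic vector fields is well known from
Hilbert modular cusps. We include a proof.

\begin{proposition}
\label{splitting}
Suppose that the cycle $Z$ is negative definite.
\begin{enumerate}
\item The eigenvalues of $T$ are $\mu^{\pm1}$, where $\mu$ is a real quadratic
unit with $|\mu|>1$.
\item We have $\Theta_Y(-\log Z)|_Z\simeq L\oplus L^{-1}$, where
$L\in\Pic^0(Z)$ corresponds to $\mu$.
\item At a node $xy=0$ of $Z$, each summand is spanned by a vector
$\alpha x\partial_x+\beta y\partial_y$ with $\alpha\beta\neq0$ and
$\beta/\alpha\notin\QQ$. At a smooth point $p\in Z$, each summand maps
bijectively to the tangent line $T_pZ$.
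\end{enumerate}
\end{proposition}

\proof
Suppose that $T$ has an eigenvalue of absolute value one. An eigenvector gives
a nonzero solution of (\ref{recursion}) with $|u_{i+n}|=|u_i|$. By the triangle
inequality, the nonzero effective real divisor $\sum|u_i|D_i$ has nonnegative
degree on each $D_i$. This contradicts negative definiteness, and (1) follows.

Set $\Omega=\Omega^1_Y(\log Z)$. The residue along $D_i$ exhibits
$\Omega|_{D_i}$ as an extension of $\O_{D_i}$ by the sheaf of 1-forms on $D_i$
with logarithmic poles at the two nodes. The latter is trivial, so
$\Omega|_{D_i}$ is a trivial bundle. A section $\omega$ of it has a constant
residue $u_i$ along $D_i$, and residues $u_{i\pm1}$ along $D_{i\pm1}$ at the
nodes. Choose local equations $f_j$ for $D_j$, where $j=i-1,i,i+1$. The local
sections $\omega-\sum u_j\,d\log f_j$ have no residues, so they are regular
1-forms on open subsets of $D_i$. Hence $\sum u_jc_1(D_j)$ vanishes in
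$H^1(\Omega^1_{D_i})$, which is the relation (\ref{recursion}).

The fiber of $\Omega$ at $D_i\cap D_{i+1}$ has the coordinates
$(u_{i+1},u_i)$. Therefore $\Omega|_Z$ is glued from trivial bundles with
monodromy $T$, and the two eigenspaces give (2).

The eigenlines of $T$ and of its transpose have irrational slope. This
persists at every node, because the transition matrices are integral. So the
first assertion of (3) holds. It implies that the projection from either
summand to the logarithmic tangent bundle of $D_i$ is nonzero at a node. Both
are trivial line bundles on $D_i$, so the projection is bijective.
\qed

\medskip
This contains McQuillan's theorem that $K_\F$ is not $\QQ$-Cartier at a cusp
(\cite{McQ}, Section IV.2):

\begin{corollary}
\label{infinite order}
Let $Z$ be a negative definite cycle that is invariant under a foliation $\F$,
with $K_\F\cdot D_i=0$ for all $i$. Then $K_\F|_Z$ has infinite order.
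\end{corollary}

\proof
By invariance, $v$ is a section of $\Theta_Y(-\log Z)\otimes K_\F$. Its zeros
are isolated, so its restriction to $Z$ is nonzero. Thus one of
$L^{\pm1}\otimes K_\F|_Z$ has a nonzero section, and
$K_\F|_Z\simeq L^{\mp1}$.
\qed

%===========================================================
\section{Foliations of degree two}

Fix positive integers $k_1,k_2,k_3$, indexed modulo $3$, with
$$
\nu=1-\frac1{k_1}-\frac1{k_2}-\frac1{k_3}>0.
$$
Note that $k_i\geq2$. We first solve the equations
\begin{equation}
\label{lambda}
\lambda_{i+1}+1/\lambda_{i-1}=k_i-1,\qquad i\in\ZZ/3\ZZ.
\end{equation}
Set $g_i(t)=k_i-1-1/t$. A solution amounts to a fixed point $\lambda_1$ of
$g_3g_1g_2$. This transformation is given by a matrix in
$\operatorname{SL}_2(\ZZ)$ of trace
$$
\prod(k_i-1)-\sum(k_i-1)=2+k_1k_2k_3\,\nu>2.
$$
So there is a solution, and all $\lambda_i$ are irrational elements of one
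real quadratic field. Consider the homogeneous vector field
\begin{equation}
\label{field}
v=\sum_{i\in\ZZ/3\ZZ}x_i\,(x_{i-1}-\lambda_{i+1}x_{i+1})\,\partial_{x_i},
\end{equation}
viewed as a section of $\Theta_{\PP^2}(1)$. It belongs to the classical
Lotka--Volterra family, whose first integrals were studied in \cite{MO}.
The example in the introduction is the case $k_1=k_2=k_3=4$.

\begin{lemma}
\label{zeros}
The section $v$ has seven zeros, and the lines $\ell_i=\{x_i=0\}$ are
invariant. Four of the zeros are reduced. The other three are smooth points
$y_i\in\ell_i$ of the coordinate triangle. Near $y_i$ there are analytic
coordinates $(s,w)$ in which $\ell_i=\{w=0\}$ and the foliation is generated by
$s\partial_s+k_iw\partial_w$.
\end{lemma}

\proof
In the affine coordinates $s=x_{i+1}/x_{i-1}$ and $w=x_i/x_{i-1}$ we have
$$
v=s\bigl(-\lambda_{i-1}-s+(1+\lambda_i)w\bigr)\partial_s
+w\bigl(1-(1+\lambda_{i+1})s+\lambda_iw\bigr)\partial_w.
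$$
So $\ell_i$ is invariant. At the origin the eigenvalues are $-\lambda_{i-1}$
and $1$. Hence the three vertices of the triangle are reduced zeros.

The only further zero on $\ell_i$ is $y_i=(-\lambda_{i-1},0)$. Its eigenvalue
along $\ell_i$ is $\lambda_{i-1}$. By (\ref{lambda}), the other eigenvalue is
$$
1+(1+\lambda_{i+1})\lambda_{i-1}=k_i\lambda_{i-1}.
$$
According to the Poincar\'e--Dulac Theorem, the foliation is generated in
suitable analytic coordinates by
$s\partial_s+(k_iw+cs^{k_i})\partial_w$. The invariant curve $\ell_i$ is
tangent to the eigenspace of the eigenvalue $1$, so it is a graph $w=h(s)$
with $sh'=k_ih+cs^{k_i}$. Comparing coefficients gives $c=0$ and
$h=\gamma s^{k_i}$. Replacing $w$ by $w-\gamma s^{k_i}$ yields the required
coordinates.

A curve of zeros would meet $\ell_1$. The zeros on $\ell_1$ are nondegenerate,
so all zeros of $v$ are isolated. Their number, with multiplicities, is
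$c_2(\Theta_{\PP^2}(1))=7$. Hence there is precisely one more zero, and it is
nondegenerate. By the Baum--Bott formula (\cite{Bru}, Chapter 3), the values of
$\tr^2/\det$ on the seven linear parts add up to $16$. The vertices and the
points $y_i$ contribute
$$
\sum\Bigl(2-\lambda_i-\frac1{\lambda_i}\Bigr)=9-\sum k_i
\quad\text{and}\quad
\sum\Bigl(2+k_i+\frac1{k_i}\Bigr)=7+\sum k_i-\nu,
$$
respectively. So the last zero has $\tr^2/\det=\nu<1$. A positive ratio $\rho$
of eigenvalues would give $\tr^2/\det=2+\rho+1/\rho\geq4$. Therefore this zero
is reduced.
\qed

\begin{theorem}
\label{LV}
The foliation of degree two defined by {\rm(\ref{field})} is of general type,
with volume $\nu$. Its canonical model $X$ has one cusp and three further
singularities, of type $A_{k_i-1}$. Furthermore:
\begin{enumerate}
\item We have $\Pic(X)=0$.
\item Every curve on $X$ passes through the cusp.
\item Every morphism from $X$ to a $\CC$-scheme is constant.
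\end{enumerate}
In particular, $X$ is not a scheme.
\end{theorem}

\proof
Blow up $y_i$, and continue at the point above it on the strict transform of
$\ell_i$, altogether $k_i$ times. Doing this for $i=1,2,3$ gives a rational
surface $Y$. Its Picard group is freely generated by the class $H$ of a line
and the total transforms $E_{ij}$ of the exceptional curves,
$1\leq j\leq k_i$. The irreducible exceptional curves are $E_{ik_i}$ and the
$(-2)$-curves $C_{ij}=E_{ij}-E_{i,j+1}$ with $j<k_i$. The strict transforms
$$
D_i=H-\sum_jE_{ij}
$$
of the lines form an invariant cycle $Z$, which is disjoint from all $C_{ij}$.

In the two charts of a blowing up, the field $s\partial_s+kw\partial_w$ becomes
$$
s\partial_s+(k-1)w'\partial_{w'}
\quad\text{and}\quad
(1-k)s'\partial_{s'}+kw\partial_w.
$$
For $k\geq2$ its zeros are isolated, and the one in the second chart is
reduced. For $k=1$ it vanishes simply along the exceptional curve, and has no
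zeros after division by the equation of that curve. By Lemma \ref{zeros}, the
induced foliation $\F$ on $Y$ therefore has only reduced zeros, and
$K_\F=H-\sum_iE_{ik_i}$. Write $K_\F=P+N$ with
$$
P=H-\sum_{i,j}\frac1{k_i}E_{ij}=\nu H+\sum_i\frac1{k_i}D_i,
\qquad
N=\sum_i\sum_{j<k_i}\frac j{k_i}C_{ij}.
$$
The first formula for $P$ gives $P\cdot D_i=P\cdot C_{ij}=0$,
$P\cdot E_{ik_i}=1/k_i$, and $P^2=\nu$. The second shows that $P$ is positive
on all other irreducible curves. So this is the Zariski decomposition, $\F$ is
of general type with volume $\nu$, and $f:Y\to X$ contracts precisely the cycle
$Z$ and the three chains $\sum_jC_{ij}$.

Let $G$ be the preimage of a line bundle on $X$. It is orthogonal to all
$C_{ij}$ and $D_i$, which forces $G=aP$ with $a=G\cdot H$. Put $k=k_1k_2k_3$.
Then $kG=akK_\F-akN$, and $kN$ is an integral divisor disjoint from $Z$. Since
$G$ is trivial on $Z$, so is $akK_\F$. Corollary \ref{infinite order} gives
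$a=0$. As $f_*\O_Y=\O_X$, this proves (1).

A curve missing the cusp would be $\QQ$-Cartier, because the other
singularities are quotient singularities. A multiple of it would define a
nontrivial line bundle, so (2) holds.

Given a morphism from $X$ to a scheme, let $V\subset X$ be the preimage of an
affine neighborhood of the image of the cusp. By (2), the set $X-V$ is finite,
hence $\Gamma(V,\O_X)=\CC$. So the morphism sends $V$, and therefore $X$, to a
closed point.
\qed

\begin{remark}
In \cite{PS}, Theorem 2.17, McQuillan's theorem is quoted with a projective
canonical model. Theorem \ref{LV} shows that it must be stated for algebraic
spaces, as in \cite{McQ}.
\end{remark}

%===========================================================
\section{Foliations with prescribed cusps}
\label{existence section}

We now start with an arbitrary smooth projective surface $S$ containing a
disjoint union of cycles $Z=Z_1+\ldots+Z_r$, with $r\geq1$. Assume that each
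irreducible component $D\subset Z$ has $D^2\leq-3$. This can always be achieved
by blowing up smooth points of $Z$. Then $Z\cdot D<0$ for all $D$, and $Z$ is
negative definite.

Set $\Theta=\Theta_S(-\log Z)$, fix an ample divisor $H_0$, and put $H=mH_0$.
For all sufficiently large $m$, the following hold:
\begin{enumerate}
\item[(a)] The divisor $H-Z$ is very ample, and $H\cdot D\geq3$ for all $D$.
\item[(b)] We have $H^1(\Theta(H-Z))=H^1(\Theta(H-2Z))=0$.
\item[(c)] The global sections of $\Theta(H-2Z)$ generate its 1-jets at every
point.
\end{enumerate}

By a \emph{configuration} we mean a set $\Pi$ of smooth points of $Z$, with
exactly $H\cdot D$ points on each component $D$. Write $\Pi_j=\Pi\cap Z_j$. Let
$\sigma:Y\to S$ be the blowing up of $\Pi$, with exceptional curves $E_p$. We
denote strict transforms by a prime, and identify $Z'$ with $Z$. The divisor
\begin{equation}
\label{A}
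A=\sigma^*H-\sum_{p\in\Pi}E_p=\sigma^*(H-Z)+Z'
\end{equation}
has $A\cdot D'=0$ and $A\cdot E_p=1$. It is positive on all other irreducible
curves, and $A^2=H\cdot(H-Z)>0$. Let $X_\Pi$ be the contraction of
$Z'\subset Y$.

The numbers $D'^2=D^2-H\cdot D$ do not depend on $\Pi$. Hence neither does the
line bundle $L_j\in\Pic^0(Z_j)$ that Proposition \ref{splitting} attaches to
the cycle $Z_j'\subset Y$. Call $\Pi$ \emph{admissible} if
\begin{equation}
\label{admissible}
\O_{Z_j}(H-\Pi_j)\simeq L_j\qquad\text{for }1\leq j\leq r.
\end{equation}
This is just one equation for each cycle, and it is the only condition needed:

\begin{theorem}
\label{existence}
For each admissible configuration $\Pi$, the surface $Y$ carries a foliation
$\F$ with reduced zeros and $K_\F=A$. It is of general type, and its canonical
model is $X_\Pi$.
\end{theorem}

\proof
Set $\Theta'=\Theta_Y(-\log Z')$. We first show that
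\begin{equation}
\label{vanishing}
H^1(\Theta'(A-Z'))=0.
\end{equation}
Recall that $R^1\sigma_*\Theta_Y=0$, and that $\sigma_*\Theta_Y$ consists of
the vector fields vanishing on $\Pi$. Near a point $p\in\Pi$ on the component
$D$, this sheaf surjects onto $\sigma_*N_{D'/Y}=N_{D/S}(-p)$. Consequently
$R^1\sigma_*\Theta'=0$, and there is an exact sequence
$$
0\lra\sigma_*\Theta'\lra\Theta\lra\bigoplus_{p\in\Pi}T_pZ\lra0.
$$
Twist it by $H-Z$. In view of (\ref{A}) and (b), we have to check that
$H^0(\Theta(H-Z))$ surjects onto the term on the right. Again by (b), every
section of $\Theta(H-Z)|_Z$ extends to $S$. Now apply
Proposition \ref{splitting} to the cycles on $S$. It gives a summand
$M\subset\Theta|_Z$ of degree zero on all components, which maps bijectively to
each $T_pZ$. The line bundle $M(H-Z-\Pi)$ has degree $-Z\cdot D>0$ on each $D$,
so its first cohomology vanishes. Hence the sections of $M(H-Z)$ take
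arbitrary values on $\Pi$. This proves (\ref{vanishing}).

Next apply Proposition \ref{splitting} to the cycles on $Y$. Admissibility
gives
$$
\Theta'(A)|_{Z'_j}\simeq\O_{Z'_j}\oplus L_j^{\otimes2}.
$$
By (\ref{vanishing}), there is a section $v_0\in H^0(\Theta'(A))$ that generates
the first summand on every $Z_j'$. Put $V=H^0(\Theta'(A-Z'))$, and regard each
$v\in v_0+V$ as a section of $\Theta_Y(A)$. We examine its zeros.

By Proposition \ref{splitting} (3), the zeros of $v$ on $Z'$ are the nodes, and
these are nondegenerate and reduced.

The component of $v$ normal to $E_p$ is a section of the trivial bundle
$\O_{E_p}(E_p+A)$. It does not vanish at $E_p\cap Z'$, where $v$ is nonzero and
tangent to $Z'$. So $v$ has no zeros on $E_p$.

It remains to consider $U=\sigma^{-1}(S-Z)$. Since
$\Theta(-Z)\subset\sigma_*\Theta'$, the space $V$ contains
$H^0(\Theta(H-2Z))$. By (c), it generates the 1-jets of $\Theta_Y(A)$ at each
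point of $U$. Consider the countably many equations
$$
\det=0\qquad\text{and}\qquad
\tr^2=(2+\rho+1/\rho)\det,\quad\rho\in\QQ_{>0}.
$$
For each of them, the pairs $(v,y)$ such that $v$ vanishes at $y$ and its
linear part satisfies the equation form a subset of codimension three in
$(v_0+V)\times U$. This subset does not dominate $v_0+V$. So a very general $v$
has only nondegenerate reduced zeros, and defines a foliation with $K_\F=A$.
Finally, $A$ is nef and big, and vanishes precisely on the components of $Z'$.
\qed

%===========================================================
\section{Schematicity and projectivity}

We keep the notation of Section \ref{existence section}, and study how $X_\Pi$
depends on $\Pi$. Let $\Gamma_j$ be the image of $\Pic(S)\to\Pic(Z_j)$. The
abelian variety $\Pic^0(S)$ maps trivially to $\CC^*$, so $\Gamma_j$ is
finitely generated.

\begin{lemma}
\label{independent}
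There are arbitrarily large $m$ such that, for all $j$, no nonzero multiple of
$L_j$ lies in $\Gamma_j$.
\end{lemma}

\proof
The groups $\Gamma_j\cap\CC^*$ lie in a finitely generated subfield of $\CC$,
which contains only finitely many quadratic number fields. Let $\mu_j(m)$ be
the unit corresponding to $L_j$. Each of its nontrivial powers generates the
field $\QQ(\mu_j(m))$. So if the assertion fails for $m$ and $j$, this field
belongs to a fixed finite list.

The trace of the monodromy of $Z'_j$ is a nonconstant polynomial in $m$, with
leading term $\prod_{D\subset Z_j}(mH_0\cdot D)$. Hence $\mu_j(m)$ grows
polynomially, and takes each value a bounded number of times. A real quadratic
field contains only $O(\log x)$ units with $1<|\mu|\leq x$. Therefore the
assertion fails for only $O(\log x)$ integers $m\leq x$.
\qed

\medskip
From now on, fix such an $m$ for which (a)--(c) hold. Once the points are
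labeled, their coordinates $t_p$ identify the possible $\Pi_j$ with an open
subset of a torus. Condition (\ref{admissible}) prescribes the value of the
character $\prod t_p$.

Each line bundle on $Y$ has the form $G=\sigma^*B-\sum m_pE_p$ with
$B\in\Pic(S)$ and $m_p=G\cdot E_p$. If $G$ has degree zero on the components of
$Z_j'$, its class in $\Pic^0(Z_j)$ is $c\prod_{p\in\Pi_j}t_p^{-m_p}$. The
constant $c$ depends only on the $m_p$ and on the image of $B$ in $\Gamma_j$,
so only countably many such functions occur. This gives the following
principle.

\medskip
$(*)$ \emph{Let $\Lambda$ be a direct summand of the character lattice
$\ZZ^{\Pi_j}$. Suppose that $\Pi_j$ is very general among the points where the
characters in $\Lambda$ take prescribed values. If $G$ is trivial on $Z_j'$,
then $(m_p)_{p\in\Pi_j}\in\Lambda$.}
\medskip

Indeed, those points form a translate of a subtorus, on which every character
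outside $\Lambda$ is nonconstant.

\begin{proposition}
\label{not scheme}
If $\Pi$ is a very general admissible configuration, then no cusp of $X_\Pi$
has an affine open neighborhood.
\end{proposition}

\proof
Here $\Lambda$ is generated by $(1,\ldots,1)$. Note that admissible
configurations exist, because no character $t_p/t_q$ lies in $\Lambda$.

Suppose that the image of $Z_j'$ has an affine open neighborhood. By
Lemma \ref{affine}, its complement is a curve. The strict transform
$C\subset Y$ is disjoint from $Z_j'$. For $p\in\Pi_j$, the curve $E_p$ meets
$Z_j'$ and no other cycle, so the same lemma gives $C\cdot E_p>0$. By $(*)$,
these intersection numbers have a common value $a>0$. Write
$\O_Y(C)=\sigma^*B-\sum m_pE_p$. Restricting to $Z_j'$ yields
$$
0=B-a\Pi_j=B-aH+aL_j\qquad\text{in }\Pic(Z_j).
$$
Thus $aL_j\in\Gamma_j$, contrary to the choice of $m$.
\qed

\medskip
We can now say precisely on which surfaces projectivity fails.

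\begin{theorem}
\label{classification}
For a smooth projective surface $S$, the following are equivalent:
\begin{enumerate}
\item Some smooth projective surface birational to $S$ contains a cycle of
rational curves.
\item There is a foliation of general type on $S$ whose canonical model is not
a scheme.
\item There is a foliation of general type on $S$ whose canonical model is not
projective.
\item There is a foliation of general type on $S$ whose canonical ring is not
finitely generated.
\end{enumerate}
\end{theorem}

\proof
All conditions depend only on the birational class of $S$. So (1) implies (2),
by Theorem \ref{existence} and Proposition \ref{not scheme}. Clearly (2)
implies (3).

If the canonical ring is finitely generated, then the positive part $P$ is
semiample (\cite{Laz}, Corollary 2.3.23), and the canonical model is
projective. Hence (3) implies (4).

Suppose that (1) fails. By Theorem \ref{McQuillan}, the canonical model of any
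foliation of general type on $S$ has only quotient singularities. A multiple of
$P$ then descends to a line bundle on it, which is ample by the
Nakai--Moishezon criterion. So $P$ is semiample, the canonical ring is finitely
generated, and (4) fails.
\qed

\medskip
For example, the conditions hold for all rational surfaces, and for all
surfaces containing a nodal rational curve.

Special configurations behave differently. Let $Q_1,\ldots,Q_r$ be line
bundles on $S$ of degree zero on all components of $Z$. Choose an integer
$e>r$ such that all $(e-r)(H-Z)+Q_j$ are ample. For each $j$, single out two
points $p_j,q_j\in\Pi_j$ on the same component, and impose the further
condition
\begin{equation}
\label{special}
p_j-q_j=-eL_j-Q_j\qquad\text{in }\Pic^0(Z_j).
\end{equation}
The characters $\prod t_p$ and $t_{p_j}/t_{q_j}$ generate a direct summand
$\Lambda$ of rank two. The only characters of the form $t_p/t_q$ in $\Lambda$
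are $(t_{p_j}/t_{q_j})^{\pm1}$. Moreover, the right side of (\ref{special}) is
nontrivial by Lemma \ref{independent}. So a general solution of
(\ref{admissible}) and (\ref{special}) consists of distinct points, and is an
admissible configuration.

\begin{proposition}
\label{scheme}
If an admissible configuration satisfies {\rm(\ref{special})}, then $X_\Pi$ is
a scheme. It is projective if all $Q_j$ are trivial.
\end{proposition}

\proof
Consider the line bundles
$$
G_j=eA+\sigma^*Q_j+\sum_{l=1}^r(E_{p_l}-E_{q_l}).
$$
They have degree zero on the components of $Z'$, and
$G_j\cdot E_p\geq e-1>0$. Since $H-Z$ is very ample, the divisors
$\sigma^*(H-Z)-E_{q_l}$ are globally generated. By (\ref{A}), the bundle $G_j$
is the sum of these, the preimage of an ample divisor, and
$eZ'+\sum E_{p_l}$. Hence $G_j$ is big, and positive on each irreducible curve
outside $Z'$. By (\ref{admissible}) and (\ref{special}), it is trivial on
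$Z_j'$.

Put $M_j=dG_j-(Z'-Z_j')$. For $d$ large, this has positive selfintersection and
positive degree on all irreducible curves outside $Z_j'$. To see this, write
$G_j$ as the sum of an ample and an effective $\QQ$-divisor. Then only the
finitely many components of the effective part need to be checked. Each of
them either has positive degree for $G_j$, or lies in $Z'$, where $-Z'$ has
positive degree.

The groups $H^1(\O_{Z_j'}(-iZ_j'))$ vanish for $i\geq1$. So a trivialization of
$M_j$ on $Z'_j$ extends to the formal neighborhood of $Z_j'$. By the Theorem on
Formal Functions, $M_j$ descends to a line bundle on the contraction $X_j$ of
the single cycle $Z_j'$. The Nakai--Moishezon criterion shows that $X_j$ is
projective. Removing all cusps but the $j$-th from $X_\Pi$ gives an open subset
of $X_j$. Hence $X_\Pi$ is a scheme.

If all $Q_j$ are trivial, then $G_1=\ldots=G_r$ is trivial on all of $Z'$. By
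the same argument, it descends to an ample line bundle on $X_\Pi$.
\qed

\medskip
To destroy projectivity while retaining schematicity, we place two cusps in
different fibers of an elliptic fibration. The idea of playing two fibers
against each other is taken from \cite{Sch99}.

\begin{theorem}
\label{nonprojective scheme}
There is a foliation of general type on $\PP^2$ whose canonical model is a
nonprojective scheme.
\end{theorem}

\proof
Let $S_0\to\PP^1$ be the elliptic surface given by a very general pencil of
plane cubics. All fibers are integral, and twelve of them are nodal. For each
nodal fiber $F$, the kernel of $\Pic(S_0)\to\Pic(F)$ is generated by the class
of a fiber. Indeed, on a fixed nodal cubic the nine base points are subject
only to the condition that their sum lies in $|\O_F(3)|$. So the assertion
holds, as in $(*)$, for a very general pair consisting of a pencil and a nodal
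member. These pairs form an irreducible variety that is generically finite over
the variety of pencils. Hence the assertion holds for all nodal members of a
very general pencil.

Choose two nodal fibers $F_1,F_2$. In each, blow up the node and then one of
the two resulting nodes. The reduced preimages are cycles of length three.
Blow up very general smooth points on them until all components have
selfintersection at most $-3$. This gives a surface $S$ with disjoint cycles
$Z_1,Z_2$. Let $S_\eta$ be the generic fiber of $S\to\PP^1$.

We claim that a line bundle on $S$ which is trivial on one $Z_j$ is trivial on
$S_\eta$. By the very general choice, it has degree zero on the exceptional
curves over the smooth points of that cycle. So it has degree zero on all
exceptional curves over $F_j$. Up to a divisor supported over the other fiber,
it is therefore the preimage of a line bundle on $S_0$. The map
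$\Pic(F_j)\to\Pic(Z_j)$ is injective, because the direct image of $\O_{Z_j}$ is
$\O_{F_j}$. Thus this line bundle on $S_0$ is a multiple of a fiber, and the
claim follows.

Let $Q_1$ be trivial, and let $Q_2$ be the preimage of the difference of two
disjoint sections of $S_0\to\PP^1$. Then $Q_2$ has degree zero on all vertical
curves. It has infinite order on $S_\eta$, because $Q_2^2=-2$ and the fibers of
$S_0$ are integral. Choose $H$ and $e$ as above, and let $\Pi$ be very general
subject to (\ref{admissible}) and (\ref{special}). By Theorem \ref{existence}
and Proposition \ref{scheme}, the space $X_\Pi$ is a scheme, and is the
canonical model of a foliation of general type on a rational surface.

Suppose that $X_\Pi$ has an ample line bundle, with preimage $G$ on $Y$. Then
$G$ is trivial on $Z'$ and positive on all $E_p$. By $(*)$,
$$
G=\sigma^*B-\sum_{j=1}^2\Bigl(a_j\sum_{p\in\Pi_j}E_p-b_j(E_{p_j}-E_{q_j})\Bigr)
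$$
with integers $a_j>0$ and $b_j$. Restricting to $Z'_j$ gives
$$
B-a_jH-b_jQ_j+(a_j-eb_j)L_j=0\qquad\text{in }\Pic(Z_j).
$$
Lemma \ref{independent} forces $a_j=eb_j$. So $b_j>0$, and $B-b_j(eH+Q_j)$ is
trivial on $Z_j$. By the claim,
$$
b_1eH=B=b_2(eH+Q_2)\qquad\text{in }\Pic(S_\eta).
$$
Comparing degrees gives $b_1=b_2$. Then $Q_2$ has finite order on $S_\eta$,
which is a contradiction.
\qed

\begin{remark}
Propositions \ref{not scheme} and \ref{scheme} apply to the same data $S,Z,H$.
So projective and nonschematic canonical models occur in one connected family
of configurations, with the same volume and the same cusps. The examples of
Theorem \ref{LV} are of a different nature. Their Weil divisors have rank one
modulo numerical equivalence, and the mere presence of the foliation rules out
projectivity.
\end{remark}

The triple $(2,3,7)$ in Theorem \ref{LV} gives the volume $1/42$. Hacon and
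Langer (\cite{HL}, Question 0.4) asked whether the volumes of all canonical
models have a positive minimum. We do not settle this, but the example suggests
a special case.

\begin{question}
Is $1/42$ the smallest volume of a foliation of general type whose canonical
model has a cusp?
\end{question}

%===========================================================
\begin{thebibliography}{99}

\bibitem{Art}
M.~Artin: Algebraization of formal moduli II. Existence of modifications.
Ann.\ of Math.\ 91 (1970), 88--135.

\bibitem{Bru}
M.~Brunella: Birational geometry of foliations.
IMPA Monographs 1, Springer, 2015.

\bibitem{CMS}
P.~Cascini, R.~Mascharak, C.~Spicer: Foliated minimal models and flops.
arXiv:2608.09663.

\bibitem{FMS}
O.~Fujino, N.~Moriyama, H.~Sato: Non-projective complete log canonical
surfaces. arXiv:2606.05881.

\bibitem{Gra}
H.~Grauert: \"Uber Modifikationen und exzeptionelle analytische Mengen.
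Math.\ Ann.\ 146 (1962), 331--368.

\bibitem{GHK}
M.~Gross, P.~Hacking, S.~Keel: Moduli of surfaces with an anti-canonical cycle.
Compos.\ Math.\ 151 (2015), 265--291.

\bibitem{HL}
C.~Hacon, A.~Langer: On birational boundedness of foliated surfaces.
J.\ Reine Angew.\ Math.\ 770 (2021). Numbering as in arXiv:1910.07709.

\bibitem{Kol}
J.~Koll\'ar: Projectivity of complete moduli.
J.\ Differential Geom.\ 32 (1990), 235--268.

\bibitem{Laz}
R.~Lazarsfeld: Positivity in algebraic geometry I. Springer, 2004.

\bibitem{Loo}
E.~Looijenga: Rational surfaces with an anti-canonical cycle.
Ann.\ of Math.\ 114 (1981), 267--322.

\bibitem{McQ}
M.~McQuillan: Canonical models of foliations.
Pure Appl.\ Math.\ Q.\ 4 (2008), 877--1012.

\bibitem{MO}
J.~Moulin Ollagnier: Liouvillian integration of the Lotka--Volterra system.
Qual.\ Theory Dyn.\ Syst.\ 2 (2001), 307--358.

\bibitem{PS}
J.~V.~Pereira, R.~Svaldi: Effective algebraic integration in bounded genus.
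Algebr.\ Geom.\ 6 (2019). Numbering as in arXiv:1612.06932.

\bibitem{Sch99}
S.~Schr\"oer: On non-projective normal surfaces.
Manuscripta Math.\ 100 (1999), 317--321.

\bibitem{Sch}
S.~Schr\"oer: What is missing in canonical models for proper normal algebraic
surfaces? arXiv preprint, 2000, revised 2001.

\bibitem{SS}
C.~Spicer, R.~Svaldi: Effective generation for foliated surfaces: results and
applications. J.\ Reine Angew.\ Math.\ 795 (2023). Numbering as in
arXiv:2104.11540.

\end{thebibliography}

\end{document}
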